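\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alghead}[1]{\hrule\medskip\texttt{Algorithm} #1\medskip\hrule\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Deterministic Partially Synchronous Consensus\\ in Linear Time and Near-Linear Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic consensus algorithms for partially synchronous complete networks of $n$ nodes, of which up to $t<\frac n2$ may crash.
Until an unknown stabilization time, messages may be delayed or lost and clocks may drift.
Performance is measured from that time on.
The deterministic algorithms known for this model send $\Omega(n^2)$ messages in the worst case when $t=\Omega(n)$.
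We show that $\cO(n+t\log t)$ messages suffice to decide in the optimal time $\cO(t)$.
A second algorithm decides in time $\cO(f+1)$ with $\cO(n\log t+f\log^2 t)$ messages, where $f$ is the number of crashes that occur.
A third one is quiescent: it decides in time $\cO(t)$, and all communication ends after $\cO(n\log^3 t)$ messages.
We also prove that a quiescent algorithm that decides in time $\cO(f+1)$ needs $\Omega(nt)$ messages.

\medskip\noindent
\textbf{Keywords:} consensus, partial synchrony, crash failure, message complexity, Ramanujan graph, depth-robust graph, lower bound
\end{abstract}

\section{Introduction}

We study the communication cost of deterministic consensus in the partially synchronous model of Dwork, Lynch, and Stockmeyer~\cite{DLS}, with nodes that fail by crashing.
Such a system is asynchronous up to some \emph{stabilization time}, which the nodes cannot observe, and timely afterwards.
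This is the usual setting for Paxos~\cite{Paxos} and its relatives.
No algorithm can guarantee a decision during the asynchronous period~\cite{FLP}, so running time and messages are counted from stabilization.

We write $n$ for the number of nodes, $t$ for the number of crashes to be tolerated, and $f\le t$ for the number of crashes in a given execution.
Consensus is solvable in this model exactly when $t<\frac n2$~\cite{DLS}.
It requires time $\Omega(t)$ and $\Omega(n)$ messages, because it does so in synchronous systems.
In synchronous systems, both bounds can be met at once up to a logarithmic factor~\cite{CKO}.
Under partial synchrony, all the deterministic algorithms that we know of send $\Omega(n^2)$ messages after stabilization in the worst case, when $t=\Omega(n)$.
This many messages are necessary for Byzantine faults~\cite{DR}.
We show that they are not necessary for crashes, and determine the message complexity up to a logarithmic factor.

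Our results hold for every $1\le t<\frac n2$ and for arbitrary input values.
The main algorithm, given in Section~\ref{sec:consensus}, decides in time $\cO(t)$ and sends $\cO(n+t\log t)$ messages until then.
Both bounds are optimal for $t=\cO(\frac{n}{\log n})$.
In the same section we give an early-deciding algorithm with running time $\cO(f+1)$ and $\cO(n\log t+f\log^2t)$ messages.
These two algorithms do not stop communicating after they decide.
In Section~\ref{sec:quiescence} we give one that does, with running time $\cO(t)$ and $\cO(n\log^3t)$ messages in the whole execution after stabilization.
We also show that an algorithm that stops communicating and decides early needs $\Omega(nt)$ messages.
A message in our algorithms holds $\cO(1)$ input values, $\cO(1)$ ballot numbers like those of Paxos, and $\cO(\log n)$ other bits.
All overlay graphs can be constructed in polynomial time.
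Table~\ref{tab:results} compares the bounds with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
executions & faults & time & messages & reference\\
\hline\hline
synchronous & crash, $t<n/2$ & $\cO(f+1)$ & $\cO(n\,\mathrm{polylog}\,n)$ & \cite{GGK}\\
 & crash, $t<n/5$ & $\cO(t+\log n)$ & $\cO(n+t\log t)$ & \cite{CKO}\\
\hline
 & Byzantine, $t<n/3$ & $\cO(n)$ & $\cO(n^2)$ & \cite{SQuad,Oper,LP}\\
 & Byzantine, $t<n/3$ & $\cO(f+1)$ & $\cO(n(f+1))$ & \cite{CDPW}\\
partially & Byzantine, $t<n/3$ & $\widetilde{\cO}(f+1)$ & $\widetilde{\cO}(n+tf)$ & \cite{CDPW}\\
synchronous & crash, $t<n/2$ & $\cO(t)$ & $\cO(n+t\log t)$ & Theorem~\ref{thm:main}\\
 & crash, $t<n/2$ & $\cO(f+1)$ & $\cO(n\log t+f\log^2t)$ & Theorem~\ref{thm:early}\\
 & crash, $t<n/2$ & $\cO(t)$ & $\cO(n\log^3t)$, quiescent & Theorem~\ref{thm:quiescent}\\
\hline
\end{tabular}
\caption{\label{tab:results}
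Worst-case performance of deterministic consensus, with the bound on message delay as the unit of time.
The notation $\widetilde{\cO}$ hides factors polylogarithmic in $n$.
The Byzantine algorithms tolerate crashes as a special case; those in~\cite{SQuad,CDPW,LP} use signatures.}
\end{table}

Two obstacles stand in the way of using a synchronous algorithm.
At stabilization, the nodes have no common round number, and each of them may believe that all its neighbors have crashed.
Moreover, a decision has to be backed by a majority, and this may require hearing from every node that is still operational.

We give the work of a leader to a \emph{client}, which is a short sequential program that polls the nodes.
Clients may be copied, and after stabilization they do not obstruct one another, so no leader has to be elected.
The nodes take turns running a client for a constant number of steps, and pass its state along the edges of a depth-robust graph.
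Every set that contains a fixed fraction of the vertices of this graph spans a path of linear length.
It is therefore enough that a fixed fraction of the nodes start their timers within one message delay of one another.
We achieve this from an arbitrary state by flooding a signal through an expander, where local probing controls who may start a flood.

\paragraph{Previous work.}
The first consensus algorithms for partial synchrony were given in~\cite{DLS}.
In these algorithms, as in Paxos~\cite{Paxos} and the algorithm of Chandra and Toueg~\cite{CT}, each leader communicates with a quorum, so a linear number of leader crashes costs quadratically many messages.
Dutta, Guerraoui, and Lamport~\cite{DGL} used all-to-all communication to decide in constant time after stabilization, provided that no node crashes after it.

The closest work is by Gilbert, Guerraoui, and Kowalski~\cite{GGK}.
They gave two algorithms that are correct under partial synchrony.
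One sends $\cO(n)$ messages in time $\cO(n^{1+\epsilon})$, and the other sends $\cO(n\,\mathrm{polylog}\,n)$ messages in time $\cO(f+1)$.
These bounds are for executions that are synchronous from the start, and the same is true of the randomized algorithm of Gilbert and Kowalski~\cite{GK}.

The worst-case cost after stabilization has been studied mostly for Byzantine faults.
Lewis-Pye~\cite{LP} and Civit et al.~\cite{SQuad} matched the quadratic lower bound of Dolev and Reischuk~\cite{DR}.
Civit et al.~\cite{Oper} later did so without cryptography, by transforming synchronous algorithms with the help of all-to-all exchanges.
Constantinescu, Dufay, Paramonov, and Wattenhofer~\cite{CDPW} obtained bounds that adapt to $f$, and Dufay, Paramonov, and Wattenhofer~\cite{DPW} considered such bounds for multi-valued inputs.
All these bounds are quadratic for $f=\Omega(n)$.

\paragraph{Related work.}
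For synchronous systems with crashes, Galil, Mayer, and Yung~\cite{GMY} achieved $\cO(n)$ messages in superlinear time.
Chlebus, Kowalski, and Strojnowski~\cite{CKS} introduced local probing, in which a node tests whether it belongs to a large set of active nodes by logarithmically many exchanges with its neighbors.
Chlebus, Kowalski, and Olkowski~\cite{CKO} carried it out on Ramanujan graphs of constant degree, and solved synchronous binary consensus with $\cO(n+t\log t)$ bits.
Our Lemmas~\ref{lem:survival} and~\ref{lem:probing} adapt this technique to nodes without common rounds.
The inquiries over graphs of doubling degrees in Section~\ref{sec:quiescence} are also adapted from~\cite{CKO}.

Dwork, Halpern, and Waarts~\cite{DHW} studied how crash-prone synchronous nodes can hand over sequential work.
Depth-robust graphs are due to Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS}, and the strong form that we need is due to Alwen, Blocki, and Pietrzak~\cite{ABP}.
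Firing followed by a refractory period is a familiar device in pulse synchronization~\cite{DDP}.
The client program combines known ingredients.
Chockler and Malkhi~\cite{CM} solved consensus for unboundedly many clients of passive servers.
Our Filter pass is the construction of a consensus object from unreliable ones by Jayanti, Chandra, and Toueg~\cite{JCT}, and the two passes after it follow the voting rule of Ben-Or~\cite{BenOr}.

\section{Technical Preliminaries}
\label{sec:prelim}

The nodes are named by the elements of $[n]=\{1,\dots,n\}$, and they know $n$ and $t$.
Each node can send messages to all nodes, itself included.
Time is real-valued, local computation is instantaneous, and a bounded interval contains finitely many events.
A node that crashes at time $x$ does nothing from $x$ on, and it is \emph{operational} before $x$.
A node that never crashes is \emph{non-faulty}.

Every execution has a stabilization time $S\ge0$, by which all the nodes have started.
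A node measures time only by its own clock, which is continuous and nondecreasing.
Clocks are otherwise arbitrary before $S$.
From $S$ on they run at rate~$1$, but their readings may differ by any amount.

The known bound on message delay is our unit of time.
A message sent at time $x$ is either lost or delivered once, at a time in $(x,\max\{x,S\}+1]$.
It is not lost if $x\ge S$ and its sender and recipient are both operational at time $x+1$.
So any messages sent before stabilization or just before a crash may disappear.
A node handles the deliveries at an instant before the timers that expire at that instant.

\paragraph{The problem and performance metrics.}
Every node has an input from a set of at least two values.
A \emph{consensus} algorithm has to satisfy three conditions: every decision is an input (\emph{validity}), all decisions are equal, including those of nodes that crash later (\emph{agreement}), and all non-faulty nodes decide (\emph{termination}).
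An algorithm is \emph{quiescent} if it sends finitely many messages in every execution.

The \emph{running time} is measured from $S$ until all non-faulty nodes have decided.
We count the messages that all the nodes send in this period, and for a quiescent algorithm also those sent later.
There is one exception.
An immediate reply to a message sent before $S$ is charged to that message, since the network can accumulate any number of such messages.
These replies are all sent by time $S+1$.
Our upper bounds therefore hold also for the measure of Lewis-Pye~\cite{LP}, which disregards everything sent by time $S+1$.
We write $\lg$ for the binary logarithm, and $\log t$ in an asymptotic bound stands for $\lg(t+1)$.

\paragraph{Overlay graphs.}
A $D$-regular graph on $[m]$ is given by a symmetric matrix $M$ of nonnegative integers with all row sums equal to $D$.
So a vertex has a list of $D$ \emph{neighbors}, which may contain repetitions and the vertex itself.
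For $X\subseteq[m]$, let $\deg(v,X)=\sum_{u\in X}M_{vu}$.

Marcus, Spielman, and Srivastava~\cite{MSS} proved that, for every $m$ and every $k\ge3$, there is a $k$-regular bipartite multigraph with $m$ vertices on each side that is \emph{Ramanujan}.
This means that its eigenvalues, apart from one copy each of $k$ and $-k$, have absolute value at most $2\sqrt{k-1}$.
Cohen~\cite{Cohen} showed how to find such a graph in polynomial time.
For $m\ge 2$ and even $D\ge6$, let $B$ be the biadjacency matrix of such a graph with $k=D/2$, and let $G(m,D)$ be the $D$-regular graph with matrix $M=B+B^{\mathsf T}$.
Then
\begin{equation}
\label{eq:spectral}
\|My\|\le 3\sqrt D\,\|y\|\quad\text{for every vector $y$ whose entries sum to $0$.}
\end{equation}

\section{Expanders and Depth-Robust Graphs}
\label{sec:graphs}

This section collects the properties of overlay graphs that the algorithms rely on.
We fix the constants
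\[
\eps=2^{-9},\qquad d=2^{22},\qquad \delta=d/32 ,
\]
and make no attempt to optimize them.

\begin{lemma}
\label{lem:mixing}
Let $X$ be a set of $\mu m$ vertices of $G(m,D)$, and let $\eta,\beta>0$.
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item At most $9|X|/(\eta^2D)$ vertices $v$ satisfy $|\deg(v,X)-\mu D|\ge\eta D$.
\item If $\mu\ge\beta$ and $D>9/\beta^2$, then fewer than $\beta m$ vertices have no neighbor in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=\mathbf 1_X-\mu\mathbf 1$.
The entries of $y$ sum to $0$, we have $\|y\|^2\le|X|$, and $(My)_v=\deg(v,X)-\mu D$.
Inequality~\eqref{eq:spectral} gives $\|My\|^2\le9D|X|$, which implies~(a).
For~(b), use~(a) with $\eta=\mu$ to obtain the bound $9m/(\mu D)<\beta m$.
\end{proof}

Note that part~(b) applies with $D=d$ and $\beta=\eps$.

\begin{lemma}
\label{lem:survival}
Let $X$ be a set of vertices of $G(m,d)$.
\begin{enumerate}[nosep,label=\rm(\alph*)]
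\item If $|X|\le m/64$, then at most $|X|/2$ vertices $v$ satisfy $\deg(v,X)\ge\delta$.
\item If $|X|\ge m/10$, then $X$ has a nonempty subset $C$ such that $\deg(v,C)\ge\delta$ for all $v\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Lemma~\ref{lem:mixing}(a) with $\eta=1/64$.
For~(b), take $\mu$ and $y$ as in the previous proof.
Then
\[
\mathbf 1_X^{\mathsf T}M\mathbf 1_X=\mu d|X|+y^{\mathsf T}My\ge\Bigl(\frac d{10}-3\sqrt d\Bigr)|X|\ge2\delta|X| .
\]
If there were no such set $C$, we could delete the vertices of $X$ one at a time, each having degree less than $\delta$ into the set present just before its deletion.
This would give $\mathbf 1_X^{\mathsf T}M\mathbf 1_X<2\delta|X|$.
\end{proof}

The next lemma is known~\cite{ABP,EGS}.
We include a proof of the form that we use.

\begin{lemma}
\label{lem:depth}
For every $m\ge2$ there is a directed graph $H(m)$ on $[m]$, with degrees $\cO(\log m)$ and with every edge directed toward its greater endpoint, such that every set of at least $\eps m$ vertices contains a directed path with at least $\eps m/2$ vertices.
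\end{lemma}

\begin{proof}
Let $\beta=\eps/96$, and fix an even constant $D>9/\beta^2$.
For all $1\le k\le\lceil\lg m\rceil$ and $0\le j<m/2^k$, put a copy of $G(2^{k+1},D)$ on the integers $j2^k+1,\dots,(j+2)2^k$.
The graph $H(m)$ consists of those edges of the copies that join two distinct elements of $[m]$, directed upward.
A vertex lies in at most two copies for each $k$, which bounds the degrees.
An interval of $r\ge2$ elements of $[m]$ lies in a copy with fewer than $4r$ vertices.
So Lemma~\ref{lem:mixing}(b) gives the following property:
\begin{itemize}
\item[$(*)$] In an interval of $r\ge2$ elements of $[m]$, any two disjoint sets of at least $\eps r/24$ elements each are joined by an edge.
\end{itemize}

Let $|X|\ge\eps m$.
Call an interval of $[m]$ \emph{sparse} if less than an $\eps/4$ fraction of it belongs to $X$.
Call $x\in X$ \emph{good} if it is not an endpoint of a sparse interval.
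By scanning from left to right, we can cover all left endpoints of sparse intervals by disjoint sparse intervals.
So at most $\eps m/4$ elements of $X$ are such left endpoints, and the same holds for right endpoints.
Hence at least $\eps m/2$ elements are good.
It suffices to show that any two good elements are connected by a directed path within $X$, since the paths between consecutive good elements can be concatenated.

Let $x$ be good.
We claim that an interval of length $r$ that starts at $x$ contains at most $\eps r/8$ elements of $X$ that are not reachable from $x$ within $X$.
This is clear for $r=1$.
For $r\ge2$, let $r'=\lceil r/2\rceil\le2r/3$.
By induction and the goodness of $x$, the first $r'$ elements include at least $\eps r'/8\ge\eps r/24$ reachable ones.
By~$(*)$, the rest of the interval contains fewer than $\eps r/24$ unreachable elements of $X$.
The total is at most $\eps r'/8+\eps r/24\le\eps r/8$, as claimed.

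Thus an interval of length $r$ that starts at a good element contains at least $\eps r/8$ elements reachable from it.
The symmetric statement holds for an interval that ends at a good element.
Given good elements $x<x'$, let $r=x'-x+1$, and split the interval from $x$ to $x'$ into two intervals of length at least $r/3$ each.
At least $\eps r/24$ elements of the left one are reachable from $x$, and at least $\eps r/24$ elements of the right one reach $x'$.
Property~$(*)$ supplies an edge between these two sets.
\end{proof}

\section{Clients and Servers}
\label{sec:clients}

We now describe the part of the algorithms that handles values.
It is called \textsc{Client}, and Figure~\ref{fig:client} gives its pseudocode.

Every node acts as a \emph{server}, which only responds to requests.
For each positive integer $b$, called a \emph{ballot}, a server has three cells $\mathtt F[b]$, $\mathtt P[b]$, and $\mathtt C[b]$.
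A cell is initially empty, and it keeps forever the first thing written to it, which is either a value or the symbol $\bot$.
A server also has a \emph{record}, which is a pair made of a ballot and a value.
Initially these are $1$ and the server's input.

A \emph{client} has a \emph{size} $m$, where $2\le m\le n$, and it holds a pair $(b,v)$ made of a ballot and a value.
It is \emph{born} at some node and proceeds in \emph{steps}.
In a step, the node that hosts the client sends a request to some servers and waits for two units on its clock.
Replies quote the requests they answer.
From each addressed server, the client takes the first reply that arrives during the step and quotes its request.
This may be a reply to an earlier identical request, which the proofs allow for.
A completed step that began at time $x$ has two properties.
\begin{enumerate}[nosep,label=(P\arabic*),leftmargin=3.5em]
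\item If $x\ge S$, then every addressed server that is operational at time $x+2$ receives the request, and the client takes a reply from it if the request calls for one.
\item If $x>S+1$, then every reply taken was sent at time $x-1$ or later.
\end{enumerate}

A \emph{pass} consists of $m$ steps.
Step $i$ of a \emph{narrow} pass addresses only server $i$.
Step $i$ of a \emph{wide} pass addresses the servers congruent to $i$ modulo $m$, of which there are at most $\lceil n/m\rceil$.
The program has at most $12$ passes.
A client that has quit makes idle steps, which take two units and send nothing.
The \emph{age} of a client is the number of steps that it has completed, including idle ones.

Between two steps, the state of a client may be stored, lost, or sent to any number of nodes.
We regard each copy as a client that inherits the birth time and the past steps of the original.
A pass needs to keep only counts of replies and one value, so a state fits in a message.
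In this section we assume nothing about when clients are born or how they move, and clients of different sizes may coexist.

\begin{figure}[t]
\alghead{\textsc{Client}$(m)$}
set $b\gets1$, and set $v$ to the input of the node at which the client is born
\begin{description}[nosep,leftmargin=2em]
\item[\sf Census (narrow):] send \texttt{read}; after the pass, quit if at most $m/2$ servers replied
\item[\sf Catch-up (wide):] send \texttt{read}; replace $(b,v)$ by any reply whose ballot is greater than $b$
\end{description}
\texttt{repeat} three times
\begin{description}[nosep,leftmargin=4em,labelindent=2em]
\item[\sf Filter (narrow):] send $\mathtt{write}(\mathtt F,v,b,v)$; after each step that brings a reply, set $v$ to that reply
\item[\sf Propose (wide):] send $\mathtt{write}(\mathtt P,v,b,v)$; after the pass,\\
\texttt{if} more than $n/2$ replies equal $v$ \texttt{then} $u\gets v$ \texttt{else} $u\gets\bot$
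\item[\sf Confirm (wide):] send $\mathtt{write}(\mathtt C,u,b,v)$; after the pass,\\
\texttt{if} at most $n/2$ servers replied \texttt{then} quit\\
\texttt{if} some reply differs from $\bot$ \texttt{then} set $v$ to such a reply\\
\texttt{if} more than $n/2$ replies differ from $\bot$\\
\hspace*{1.5em}\texttt{then} \emph{commit}: send $\mathtt{decide}(v)$ in a wide pass, and quit\\
\hspace*{1.5em}\texttt{else} \emph{advance}: $b\gets b+1$
\end{description}
quit
\medskip\hrule\medskip
\textsf{A server, upon receiving}
\begin{description}[nosep,leftmargin=4em,labelindent=2em]
\item[$\mathtt{read}$:] reply with the record
\item[$\mathtt{write}(K,u,b,v)$:] \texttt{if} $K[b]$ is empty \texttt{then} $K[b]\gets u$\\
\texttt{if} $b$ exceeds the ballot in the record \texttt{then} set the record to $(b,v)$\\
reply with $K[b]$
\item[$\mathtt{decide}(v)$:] decide on $v$, unless already decided
\end{description}
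\medskip\hrule
\caption{\label{fig:client}
The program of a client of size $m$, and the rules for a server.}
\end{figure}

\begin{lemma}
\label{lem:safety}
In every execution, all the clients that commit do so with the same value, and this value is an input.
\end{lemma}

\begin{proof}
Values originate as inputs and are only copied afterwards, which gives the second claim.

A value written to a cell $\mathtt C[b]$ is the content of $\mathtt P[b]$ at more than $n/2$ servers.
Cells never change, so for each $b$ at most one value other than $\bot$ is ever written to the cells $\mathtt C[b]$.
Let $b$ be the least ballot in which some client commits, and let $w$ be that client's value.
Then more than $n/2$ servers have $\mathtt C[b]=w$.
A client that commits in ballot $b$, or advances from it, has obtained the content of $\mathtt C[b]$ from more than $n/2$ servers.
One of these replies is $w$, so the client sets its value to $w$.

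Consider a pair $(b',v)$ with $b'>b$, and the first moment at which some client holds it.
A client that obtains this pair from a record, or obtains $v$ from a cell of ballot $b'$, is copying a pair held earlier by a client.
So the first holder has just advanced from $(b'-1,v)$.
Induction on $b'$ now gives $v=w$.
\end{proof}

\begin{lemma}
\label{lem:progress}
Let $S\le a<e$, and let $q$ be a node that is operational at time $e$.
Suppose that every client that begins a Filter step during $[a,e]$ has size at least $q$.
If a client of size $m$ is born after time $a+1$, does not quit in its Census, and reaches age $12m$ by time $e$, then every node operational at time $e$ has decided by then.
\end{lemma}

\begin{proof}
We consider only events up to time $e$.
Let $b^*$ be the greatest ballot held by a client up to time $a$, with $b^*=1$ if there is none.
We first show that every client that completes Confirm in a ballot $b>b^*$ commits.

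All the steps made with ballot $b$ begin after time $a$, so~(P1) applies to them.
Let $w$ be the value stored in $\mathtt F[b]$ at server $q$.
A client that completes step $q$ of Filter in ballot $b$ sets its value to $w$.
Only clients that have completed this step write to $\mathtt F[b]$ at servers greater than $q$.
By induction on time, these cells receive only $w$, and these clients keep $w$ to the end of the pass.
Every client that begins Propose in ballot $b$ has completed Filter in that ballot and has size at least $q$.
So only $w$ is written to the cells $\mathtt P[b]$.
A completed wide pass brings replies from all non-faulty servers, and there are more than $n/2$ of them.
Hence every completed Propose ends with $u=w$, only $w$ is written to the cells $\mathtt C[b]$, and every completed Confirm ends in committing.

Now consider the client in the statement.
We claim that its ballot after Catch-up is at least $b^*-1$.
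Suppose that $b^*>1$.
Some client advanced from ballot $b^*-1$ by time $a$, so more than $n/2$ servers had handled a write with that ballot by then.
One of them is non-faulty.
By~(P1) and~(P2), our client takes a record that this server sent after time $a$, which proves the claim.

The client does not quit in Confirm for lack of replies, by~(P1).
So it either commits in one of its first two iterations, or makes the third with a ballot greater than $b^*$ and commits there.
Its last pass is complete at age $12m$, and by~(P1) this pass reaches all the nodes operational at time $e$.
\end{proof}

\section{Keeping a Client Alive}
\label{sec:relay}

We next give an algorithm that brings some recently born client to age $12m$.
It is called \textsc{Relay}$(m)$, and Figure~\ref{fig:relay} gives its pseudocode.
It is executed by the nodes in $[m]$, which we call \emph{members}.
A member \emph{runs} the algorithm until it \emph{stops}, which is permanent.
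A member stops when it crashes, and in Section~\ref{sec:quiescence} also when it decides.
The parameters are
\begin{gather*}
\gamma=\lceil\lg m\rceil,\qquad h=\lceil m/\gamma\rceil,\qquad W=(\gamma+1)(h+2),\\
s=24/\eps,\qquad\sigma=2s+3,\qquad R=513W+2\sigma m,\qquad\Lambda=3585R .
\end{gather*}
The numbers $s$ and $\sigma$ are constants, $W\ge m$, and each of $W$, $R$, and $\Lambda$ is $\Theta(m)$.

A member alternates between \emph{waiting} and \emph{resting}.
It ends a period of waiting by \emph{firing}, which makes its waiting neighbors in $G=G(m,d)$ fire as well.
Waiting members perform local probing by exchanging \emph{levels}, and a member that reaches level $\gamma$ fires \emph{spontaneously}.
After firing, member $p$ lets $\sigma p$ units pass and then takes a \emph{turn}, in which it hosts a client.
The turn ends before the rest does, since $\sigma m+2s<R$.

\begin{figure}[t]
\alghead{\textsc{Relay}$(m)$}
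initially $p$ is waiting
\begin{description}[nosep,leftmargin=2em]
\item[\sf Local probing:] whenever the clock reaches a multiple of $h$ while $p$ is waiting\\
let $Y_k$ be the set of members from which a level at least $k$ arrived in the last $h+1$ units\\
let $\ell$ be the greatest number in $\{0,\dots,\gamma\}$ such that $\ell=0$ or $\deg(p,Y_{\ell-1})\ge\delta$ in $G$\\
send level $\ell$ to all neighbors in $G$\\
\texttt{if} $\ell=\gamma$ \texttt{then} fire
\item[\sf Flooding:] \texttt{if} a message \texttt{fire} arrives while $p$ is waiting \texttt{then} fire
\item[\sf Firing:] send \texttt{fire} to all neighbors in $G$\\
schedule a turn to begin in $\sigma p$ units\\
rest for $R$ units, and then resume waiting
\item[\sf Turn:] a client received from a member $q$ is eligible if it arrived in the last $\sigma(p-q)$ units\\
take an eligible client of the greatest age, or create a new client of size $m$ if there is none\\
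execute $s$ steps of this client\\
send its state to all out-neighbors in $H(m)$
\end{description}
\medskip\hrule
\caption{\label{fig:relay}
The rules for a member $p\in[m]$.
All durations are measured on the clock of $p$.}
\end{figure}

\subsection{Firing Together}

We show that a constant fraction of the members fire within one unit of time, whatever their states at time $S$.
We say that a member \emph{waits at time $x$} if it is running and waiting at some point of the instant $x$.
In particular, a member waits at the time when it fires.
Two firings of the same member from time $S$ on are at least $R$ apart.

\begin{lemma}
\label{lem:probing}
Local probing has the following properties.
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item If a member fires spontaneously at time $x>S+W$, then more than $m/64$ members wait at some time in $[x-W,x]$.
\item Let $x\ge S$, and let $A$ be a set of at least $m/8$ members that are running at time $x+R+W$.
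Then more than $m/40$ members of $A$ fire during $[x,x+R+W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
For $0\le k\le\gamma$, let $X_k$ be the set of members that compute a level at least $k$ during $[x-(\gamma-k)(h+2),x]$.
The messages used in these computations arrive after time $S+1$, so each was sent at most $h+2$ units before it was used.
Therefore $\deg(p,X_{k-1})\ge\delta$ for every $p\in X_k$ and $k\ge1$.
If $|X_0|\le m/64$, then repeated use of Lemma~\ref{lem:survival}(a) gives $|X_\gamma|\le2^{-\gamma}m/64<1$.
But $X_\gamma$ contains the member that fires.
So $|X_0|>m/64$, and every member of $X_0$ waits at some time in $[x-W,x]$.

(b)
Otherwise, at least $m/10$ members of $A$ do not fire in this interval.
They wait throughout $[x+R,x+R+W]$.
Let $C$ be a set of such members given by Lemma~\ref{lem:survival}(b).
We claim that, for $0\le k\le\gamma$, every level computed by a member of $C$ at a time $y\in[x+R+1+k(h+1),\,x+R+W]$ is at least $k$.
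This is trivial for $k=0$.
For $k\ge1$, each neighbor of this member in $C$ computes a level during $[y-h-1,y-1]$.
That level is at least $k-1$ by induction, and it arrives by time $y$, which proves the claim.
Hence the members of $C$ reach level $\gamma$ and fire by time $x+R+(\gamma+1)(h+1)\le x+R+W$, a contradiction.
\end{proof}

It is conceivable that the members fire a few at a time, so that too few of them ever wait together.
The next lemma excludes this.

\begin{lemma}
\label{lem:crowded}
Let $c\ge S$.
Suppose that at most $\eps m$ members stop during $[c,c+6R]$, and that at least $m/8$ members are running at time $c+6R$.
Then there is a time in $[c,c+3R]$ at which at least $m/128$ members wait.
\end{lemma}

\begin{proof}
Suppose that there is no such time.
We first prove the following statement:
\begin{itemize}
\item[$(\dagger)$] If a member fires at time $z\in(c+2W,c+3R]$, then more than $m/256$ members fire during $[z-2W,z)$.
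\end{itemize}
A firing after time $S+1$ that is not spontaneous is caused by a strictly earlier firing, at most one unit before it.
Follow these causes back from time $z$.
We cannot go back $m$ times, as this would give $m+1$ firings in an interval of length $m<R$.
So some member fires spontaneously at a time $z'\in[z-W,z]$.
By Lemma~\ref{lem:probing}(a), more than $m/64$ members wait at some time in $[z'-W,z']$.
Fewer than $m/128$ of them wait at time $z'$, and at most $m/512$ of them stop in this interval.
All the others fire during $[z'-W,z')$, which proves~$(\dagger)$.

By Lemma~\ref{lem:probing}(b), some member fires at a time $z_0\in[c+R,c+3R]$.
For $i=0,\dots,255$, let $z_{i+1}$ be the earliest time of a firing in $[z_i-2W,z_i)$.
Statement~$(\dagger)$ applies to each such $z_i$, since $z_i\ge c+R-510W>c+2W$.
Thus each of the $256$ disjoint intervals $[z_{i+1},z_i)$ contains more than $m/256$ firings.
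This makes more than $m$ firings in an interval of length at most $512W<R$, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:volley}
Let $a\ge S$, and suppose that at least $m/8$ members are running at time $a+3584R$.
Then there is a time $y\in[a,a+3583R]$ such that at least $\eps m$ members fire during $[y,y+1]$ and are still running at time $y+R$.
\end{theorem}

\begin{proof}
The $512$ intervals $[a+7iR,\,a+7iR+6R]$, for $0\le i<512$, are disjoint.
So at most $\eps m$ members stop during one of them, say $[c,c+6R]$.
Let $A$ be the set of members running at time $c+6R$.
By Lemma~\ref{lem:crowded}, there is a time $x\in[c,c+3R]$ at which at least $m/128-\eps m=3\eps m$ members of $A$ wait.

Let $y\ge x$ be the earliest time such that the set $X$ of members of $A$ that fire during $[x,y]$ has at least $\eps m$ elements.
By Lemma~\ref{lem:probing}(b), this time exists and $y\le x+R+W\le c+5R$.
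Fewer than $\eps m$ members of $A$ fire during $[x,y)$, by the choice of $y$.
Fewer than $\eps m$ members have no neighbor in $X$, by Lemma~\ref{lem:mixing}(b).
So at least $\eps m$ members of $A$ wait at time $x$, do not fire during $[x,y)$, and have a neighbor in $X$.
Each of them receives \texttt{fire} during $(x,y+1]$, and therefore fires during $[y,y+1]$.
They are running at time $y+R\le c+6R$.
\end{proof}

\subsection{Passing Clients Along}

The eligibility rule makes old clients die out, while the preference for age lets some client make many steps.

\begin{lemma}
\label{lem:lifetime}
A client of \textsc{Relay}$(m)$ born at time $x$ makes no step after time $\max\{x,S\}+2\sigma m$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_k$ be the successive hosts of the client.
Let $x_i$ be the maximum of $S$ and the time at which $p_i$ begins the turn in question.
This turn ends by time $x_i+2s$, and the state reaches $p_{i+1}$ by time $x_i+2s+1$.
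The client is eligible when $p_{i+1}$ begins its turn, so
\[
x_{i+1}\le x_i+2s+1+\sigma(p_{i+1}-p_i)\le x_i+2\sigma(p_{i+1}-p_i).
\]
The last turn therefore ends by time $x_1+2\sigma(m-1)+2s\le x_1+2\sigma m$.
\end{proof}

\begin{theorem}
\label{thm:relay}
Algorithm \textsc{Relay}$(m)$ has the following properties, for every $a\ge S$ and $T\ge0$.
\begin{enumerate}[nosep,label=\rm(\alph*)]
\item If at least $m/8$ members are running at time $a+\Lambda$, then some client born after time $a$ reaches age $12m$ by time $a+\Lambda$.
\item During $[a,a+T]$, the members begin $\cO(T+m)$ steps of clients, and they send $\cO((T+m)\log m)$ messages other than requests and replies.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)
Apply Theorem~\ref{thm:volley} with $a+R$ in place of $a$.
We obtain a time $y\in[a+R,a+\Lambda-R]$ and at least $\eps m$ members that fire during $[y,y+1]$ and are running at time $y+R$.
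By Lemma~\ref{lem:depth}, these members include a path $p_1<\dots<p_k$ of $H(m)$ with $k\ge\eps m/2$.

Member $p_i$ begins a turn during $[y+\sigma p_i,\,y+\sigma p_i+1]$.
The state that it sends reaches $p_{i+1}$ during $(y+\sigma p_i+2s,\,y+\sigma p_i+2s+2]$.
This is before the turn of $p_{i+1}$, because $\sigma>2s+2$, and it is at most $\sigma(p_{i+1}-p_i)$ units before that turn.
So this client is eligible, and $p_{i+1}$ takes a client that is at least as old.
By induction, the client of $p_i$ has age at least $is$ at the end of the turn.
The client of $p_k$ reaches age $ks\ge12m$ by time $y+\sigma m+1+2s\le y+R$.
It makes a step after time $y>a+2\sigma m$, so it was born after time $a$, by Lemma~\ref{lem:lifetime}.

(b)
In this interval, a member computes at most $T/h+1$ levels, fires at most $T/R+1$ times, and takes part in at most $T/R+2$ turns.
A level or a firing costs $d$ messages, and a turn consists of $s$ steps and $\cO(\log m)$ further messages.
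Summing over the $m$ members gives the bounds, as $m/h\le\gamma$ and $R\ge m$.
\end{proof}

\section{Consensus with Crashes}
\label{sec:consensus}

We combine Sections~\ref{sec:clients} and~\ref{sec:relay} into two consensus algorithms.
In both of them, a node decides only upon a request from a client, so Lemma~\ref{lem:safety} gives validity and agreement.

\subsection{Consensus in Linear Time}

In algorithm \textsc{Relay-Consensus}, all the nodes act as servers, and the nodes in $[2t+1]$ also run \textsc{Relay}$(2t+1)$.

\begin{theorem}
\label{thm:main}
For $t<\frac n2$, algorithm \textsc{Relay-Consensus} solves consensus under partial synchrony in time $\cO(t)$ and with $\cO(n+t\log t)$ messages.
\end{theorem}

\begin{proof}
Let $m=2t+1$ and $e=S+1+\Lambda$.
More than $m/2$ members are non-faulty.
By Theorem~\ref{thm:relay}(a), some client born after time $S+1$ reaches age $12m$ by time $e$.
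It does not quit in its Census, by~(P1).
Apply Lemma~\ref{lem:progress} with $a=S$ and with any non-faulty member as $q$.
It shows that all non-faulty nodes decide by time $e=S+\cO(t)$.

By Theorem~\ref{thm:relay}(b), there are $\cO(m)$ steps that begin during $[S,e]$, and each causes at most $2\lceil n/m\rceil$ requests and replies.
There are $\cO(m\log m)$ other messages.
\end{proof}

\subsection{Early-Deciding Consensus}

Let $k=\lceil\lg(2t+1)\rceil$, and let $m_i=\min\{2^i,2t+1\}$ for $1\le i\le k$.
Algorithm \textsc{Early-Consensus} runs \textsc{Relay}$(m_1),\dots,$ \textsc{Relay}$(m_k)$ concurrently.
Each instance has its own timers and messages, but all the clients use the same servers with the same cells and records.
The purpose of the Census is to keep an instance that has lost half of its members from disturbing the others and from making wide passes.

\begin{theorem}
\label{thm:early}
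For $t<\frac n2$, algorithm \textsc{Early-Consensus} solves consensus under partial synchrony in time $\cO(f+1)$ and with $\cO(n\log t+f\log^2t)$ messages.
\end{theorem}

\begin{proof}
Let $R_i$ and $\Lambda_i$ be the parameters of \textsc{Relay}$(m_i)$.
Define $e_0=S$ and $e_i=e_{i-1}+R_i+1+\Lambda_i$.
We have $e_i=S+\cO(m_i)$, since $m_1+\dots+m_i\le3m_i$.
Let $j\ge1$ be the least index such that more than half of the nodes in $[m_j]$ are operational at time $e_j$.
It exists because $k$ has this property.
If $j>1$, then $f\ge m_{j-1}/2\ge m_j/4$.
In all cases, the number $T=e_j-S$ is $\cO(f+1)$.

Let $i<j$.
By~(P2), a client of size $m_i$ born after time $e_i+1$ takes only replies sent after time $e_i$, so it quits in its Census.
By Lemma~\ref{lem:lifetime}, the other clients of this size make no steps after time $e_i+1+2\sigma m_i$.
So after that time, clients of size $m_i$ make only Census steps and idle steps.

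Let $a=e_{j-1}+R_j$.
This is greater than $e_i+1+2\sigma m_i$ for every $i<j$, so all Filter steps from time $a$ on are made by clients of size at least $m_j$.
By Theorem~\ref{thm:relay}(a), some client of size $m_j$ born after time $a+1$ reaches age $12m_j$ by time $a+1+\Lambda_j=e_j$.
It does not quit in its Census, by~(P1) and the choice of $j$.
Apply Lemma~\ref{lem:progress} with $e=e_j$ and with any $q\in[m_j]$ that is operational at time $e_j$.
It shows that all non-faulty nodes decide by time $S+T$.

We now count the messages sent during $[S,S+T]$.
A Census step causes at most two messages.
By Theorem~\ref{thm:relay}(b), the Census steps and the messages other than requests and replies contribute
\[
\sum_{i=1}^k\cO\bigl((T+m_i)\log m_i\bigr)=\cO(f\log^2t+t\log t).
\]
The remaining non-idle steps of clients of size $m_i$ begin within time $\cO(m_i)$ of $S$.
We showed this above for $i<j$, and for $i\ge j$ it holds because $T=\cO(m_j)$.
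So there are $\cO(m_i)$ such steps, and they cause $\cO(m_i\lceil n/m_i\rceil)=\cO(n)$ messages.
The sum over all $i$ is $\cO(n\log t)$.
\end{proof}

\section{Quiescence}
\label{sec:quiescence}

If nodes fall silent after deciding, then a node that missed the decision before stabilization has to ask for it.
We show how it can do so cheaply, and then prove that quiescence and early decision cannot be combined cheaply.

Algorithm \textsc{Quiescent-Consensus} modifies \textsc{Relay-Consensus} as shown in Figure~\ref{fig:quiescent}.
Let $m=2t+1$, and let $\gamma$, $h$, and $\Lambda$ be the parameters of \textsc{Relay}$(m)$.
For $1\le i\le\gamma$, let $d_i=2^id$ and $G_i=G(m,d_i)$, and write $\deg_i$ for degrees in $G_i$.
For a node $p$, let $\bar p$ be the element of $[m]$ congruent to $p$ modulo $m$.
An undecided node conducts \emph{polls}, each made of \emph{beats} of two units.
It goes through the neighbors of $\bar p$ in all the graphs $G_i$ at once, until a quarter of the neighbors in one of them have answered.

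\begin{figure}[t]
\alghead{\textsc{Quiescent-Consensus}}
\begin{description}[nosep,leftmargin=2em]
\item[\sf At all times:] act as a server\\
answer each inquiry with the decision, or with \texttt{undecided} if there is none\\
\texttt{if} an answer brings a decision \texttt{then} decide on it, unless already decided
\item[\sf Until deciding:] run \textsc{Relay}$(m)$ if $p\le m$\\
concurrently, alternate polls with pauses of $h$ units
\item[\sf Poll:] let $Q$ be the set of members from which an answer has arrived since the poll began\\
\texttt{repeat} the following beat\\
\hspace*{1.5em}for each $i\in[\gamma]$, send inquiries to the next $\gamma$ neighbors on the cyclic list of $\bar p$ in $G_i$\\
\hspace*{1.5em}wait for two units\\
\texttt{until} $\deg_i(\bar p,Q)\ge d_i/4$ for some $i$
\end{description}
\medskip\hrule
\caption{\label{fig:quiescent}
The rules for a node $p$, where $m=2t+1$.}
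\end{figure}

\begin{lemma}
\label{lem:poll}
Every poll lasts for time $\cO(h)$ from $S$ on.
Any collection of polls, at most one for each node, causes $\cO(n\gamma^2)$ messages from $S$ on.
\end{lemma}

\begin{proof}
Let $C$ be the set of non-faulty members, so that $|C|>m/2$.
By Lemma~\ref{lem:mixing}(a) with $\eta=1/4$, at most $144m/d_i$ vertices $v$ have $\deg_i(v,C)<d_i/4$.
For $i=\gamma$ there are none, since $d_\gamma\ge md$.
Let $r(v)$ be the least $i$ such that $\deg_i(v,C)\ge d_i/4$.
Then
\[
\sum_{v\in[m]}d_{r(v)}\le md_1+\sum_{i=2}^{\gamma}\frac{144m}{d_{i-1}}\,d_i=\cO(m\gamma).
\]
A poll of node $p$ has at most $\lceil d_{r(\bar p)}/\gamma\rceil$ beats that begin at time $S$ or later, because this many beats bring answers from all non-faulty neighbors of $\bar p$ in $G_{r(\bar p)}$.
This gives the bound on time, as $d_\gamma\le2md$.
A beat causes at most $2\gamma^2$ inquiries and answers.
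So the collection causes at most $\lceil n/m\rceil\sum_v2\gamma^2(d_{r(v)}/\gamma+1)=\cO(n\gamma^2)$ messages.
\end{proof}

\begin{theorem}
\label{thm:quiescent}
For $t<\frac n2$, algorithm \textsc{Quiescent-Consensus} is quiescent, and it solves consensus under partial synchrony in time $\cO(t)$ and with $\cO(n\log^3t)$ messages.
\end{theorem}

\begin{proof}
Every decision originates from a client that commits, so Lemma~\ref{lem:safety} gives validity and agreement.

Let $U(x)$ be the set of members that are operational and undecided at time $x$, and let $e=S+1+\Lambda$.
Suppose that $|U(e)|\ge m/8$.
These members are running at time $e$, so Theorem~\ref{thm:relay}(a) applies.
Nodes remain servers after deciding, so the proof of Theorem~\ref{thm:main} then shows that $U(e)$ is empty.
Hence $|U(e)|<m/8$.

By Lemma~\ref{lem:poll}, there is a number $\pi=\cO(h)$ with the following property.
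If $x\ge S$ and a node $p$ is operational and undecided at time $x+\pi$, then $p$ conducts a whole poll during $(x+1,x+\pi]$.
All the answers received in this poll were sent after time $x$ and said \texttt{undecided}, so $Q\subseteq U(x)$.
Therefore
\begin{equation}
\label{eq:poll}
\deg_i(\bar p,U(x))\ge d_i/4\quad\text{for some }i.
\end{equation}
If $|U(x)|\le m/8$, then Lemma~\ref{lem:mixing}(a) with $\eta=1/8$ gives
\[
|U(x+\pi)|\le\sum_{i=1}^\gamma\frac{576\,|U(x)|}{d_i}\le\frac{|U(x)|}2 .
\]
So $U(e+\gamma\pi)$ is empty.
By~\eqref{eq:poll}, no node is operational and undecided at time $e+(\gamma+1)\pi=S+\cO(m)$.

After that time, the nodes only reply to messages that are already in transit, and a reply triggers no message.
Between $S$ and that time, each node conducts $\cO(m/h+1)=\cO(\gamma)$ polls.
They cause $\cO(n\gamma^3)$ messages, by Lemma~\ref{lem:poll}.
Algorithm \textsc{Relay} and its clients cause $\cO(n+m\log m)$ messages, by Theorem~\ref{thm:relay}(b).
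\end{proof}

The lower bound uses the loss of messages before stabilization, together with the following classical fact~\cite{DS,Lynch}.
For $n\ge t+2$, no deterministic synchronous consensus algorithm that tolerates $t$ crashes makes all non-faulty nodes decide within $t$ rounds in every execution.

\begin{theorem}
\label{thm:lower}
Suppose that a deterministic quiescent consensus algorithm tolerates $t<\frac n2$ crashes, and that its running time is at most $L>0$ in every execution without crashes.
Then in some execution it sends at least $\frac n4\bigl(\frac{t-2}L-1\bigr)$ messages after time $S+1$ and before any non-faulty node decides.
\end{theorem}

\begin{proof}
Consider the following \emph{lock-step} executions with $S=0$.
For each integer $k\ge1$, the messages sent during $[k-1,k)$ are delivered at time $k$, in a fixed order.
Nodes crash only at positive integer times, and if a node crashes at time $k$, then any of the messages it sent during $[k-1,k)$ may be lost.
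These are the executions of a synchronous algorithm whose round $k$ consists of the messages sent during $[k-1,k)$.
Suppose that in each of them some non-faulty node decides before time $t$.
If a node that decides during $[k-1,k)$ also sent its decision to everyone in round $k$, then all non-faulty nodes could decide within $t$ rounds, which is impossible.
So there is a lock-step execution $\cE$ in which no non-faulty node decides before time $t$.

We claim that in $\cE$ every non-faulty node $p$ sends or receives a message in every interval $(x,x+L]$ with $x\ge2$ and $x+L<t$.
Suppose otherwise.
We construct an execution $\cE'$ without crashes.
Up to time $x$ it follows $\cE$, except that a node that crashes in $\cE$ stays operational and the messages it sends from then until time $x$ are lost.
All the messages in transit after the events at time $x$ are lost too.
From time $x$ on, the clock of $p$ stands still and the messages to $p$ are lost, while the other nodes communicate in lock-step.

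If this went on forever, the other nodes would behave as in a legal execution in which only $p$ crashes and the stabilization time is $x+1$.
By quiescence, there is a time $z>x$ from which they would send nothing and no message would be in transit.
Let $z$ be the stabilization time of $\cE'$, and let the clock of $p$ resume at $z$.
The other nodes remain silent as long as $p$ does.
Node $p$ receives nothing, so during $(z,z+L]$ it behaves as it does during $(x,x+L]$ in $\cE$: it neither sends a message nor decides.
This contradicts the bound $L$ on the running time, and proves the claim.

There are at least $\frac{t-2}L-1$ disjoint intervals of this form, and more than $n/2$ non-faulty nodes.
A message accounts for at most two pairs of a node and an interval.
All these messages are sent after time $1$ and before time $t$.
\end{proof}

A running time of $\cO(f+1)$ means that $L=\cO(1)$, so a quiescent algorithm with this running time sends $\Omega(nt)$ messages, for $t$ above a constant.
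Conversely, a quiescent algorithm with the message bound of Theorem~\ref{thm:quiescent} needs time $\Omega(t/\log^3t)$ even when no node crashes.

\section{Discussion}

We showed that deterministic consensus with crashes can recover from an arbitrary period of asynchrony with a near-linear number of messages, at optimal resilience and in optimal time.
Whether $\cO(n)$ messages suffice for $t=\Omega(n)$ remains open.
The factor $\log t$ in Theorem~\ref{thm:main} has two separate sources, the depth of local probing and the degree of the depth-robust graph, and both would have to be avoided.

The schedule of turns relies on clocks that run at the same rate after stabilization.
We do not know if the same time and message bounds can be achieved together when the rates may differ by a constant factor forever.
Our constants are large, and reducing them to a practical size is a separate problem.

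The proof of Theorem~\ref{thm:lower} depends on the loss of messages.
It would be interesting to know if reliable links allow an algorithm that is quiescent, early-deciding, and near-linear in communication.

\end{document}
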